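\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The Price of Social Data in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model of Bergemann, Bonatti, and Gan (2022), an intermediary buys correlated signals from consumers and sells them anonymously to a producer. We find the largest possible price of a signal at every market size, given the correlations in the data. In every exchangeable population, this price is square-summable over market sizes, so the intermediary captures the whole value of the data in the limit. The rate is exact. Total compensation can diverge under any positive correlation in the errors, contrary to a conjecture of those authors. Finally, anonymization is asymptotically optimal among all policies that segment consumers and garble their signals, but an unrestricted policy earns one and a half times as much.
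\end{abstract}

\section{Introduction}

\paragraph{Social Data in Large Markets}
A consumer who sells her data is paid for what it adds to the data of everyone else. Bergemann, Bonatti, and Gan (2022), henceforth BBG, build a theory of data intermediation on this observation. They show that an intermediary prefers anonymized to identified data, and that anonymized data become nearly free in a large market. Specifically, suppose that each willingness to pay is the sum of a common and an idiosyncratic term, and that consumers make independent errors. Then the total payment to $N$ consumers is bounded, whereas revenue is proportional to $N$ (their Proposition 5).\footnote{We number the results of BBG as in arXiv:2004.03107.}

Errors are correlated when consumers share an experience, which is one of the two leading examples in BBG. They conjecture that results of the same kind hold in this case, and they note that the conjecture is true for Gaussian data. This article determines what holds for arbitrary distributions, and then asks whether any other data policy does better than anonymization.

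\paragraph{The Price of Data}
Let $m(N)$ denote the payment to one of $N$ consumers. We first compute the supremum of $m(N)$ over all data structures with given second moments (Proposition \ref{exact}). With uncorrelated errors, the formula replaces the bound of BBG by the best possible one. With correlated errors, it stays away from zero as $N$ grows.

We then fix a population and let the market expand. With no assumption on the data beyond exchangeability,
\[
\sum_{N\ge1} m(N)^2\le 1,
\]
where the unit of account is the variance of the willingness to pay. The intermediary therefore captures the entire per capita value of the data in the limit, even if it must guarantee participation in every equilibrium (Proposition \ref{large}).

\paragraph{Correlated Errors}
Square-summability is the exact rate. For any positive correlation in the errors, a decreasing sequence is an eventual lower bound on $m(N)$ in some additive data structure if and only if it is square-summable (Proposition \ref{sharp}). For instance, total compensation can exceed $\sqrt N/\log N$ in all large markets, but it cannot exceed $\sqrt{N/\log N}$ in all large markets. Thus the conjecture of BBG is true for individual payments and for per capita profits, and false for total compensation. Bounded compensation is restored when the common shocks are log-concave (Proposition \ref{lip}).

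\paragraph{Optimal Data Policies}
BBG compare anonymized data with complete data, group-level data, and data with added Gaussian noise. We optimize over all ways of turning each signal into a report. No combination of segmentation and garbling improves on anonymization in the limit. However, a policy that hides the true signals among decoys earns $3/2$ times as much, and no policy earns more (Proposition \ref{policy}). This policy also approaches the first-best allocation of information.

\paragraph{Related Literature}
The model, the payment formula, and the anonymization result are due to BBG. The proof of their Proposition 4 already contains a one-sided version of our profit limit for additive data. Choi, Jeon, and Kim (2019) and Acemoglu, Makhdoumi, Malekian, and Ozdaglar (2022) study excessive data collection under information externalities. Ichihashi (2021) characterizes the externalities that are best and worst for a data buyer, and uses them to design what the buyer collects. His question is close to that of our Section \ref{opt}. In our setting, the gain from design comes from the anonymity of the database. Sun (2026) studies the externality from disclosing data that a firm already holds. We know of no earlier resolution of the conjecture of BBG.

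We borrow several tools. The threshold construction is the secret-sharing scheme of Shamir (1979), adapted to additive and conditionally independent signals. He, Sandomirskiy, and Tamuz (2021) use secret sharing to construct information structures for a different purpose. Wu and Verd\'u (2011, 2012) study the estimation of Cantor-distributed variables in Gaussian noise, and show that small perturbations of a distribution can change the estimation error discontinuously. Hiding a message among decoys is an idea from cryptography (Rivest, 1998). For unique implementation, we use the divide-and-conquer scheme of Segal and Whinston (2000), in the form given by BBG.

\section{Model}

We recall the parts of the BBG model that we need.

\subsection{Product Market}

Consumer $i=1,\dots,N$ has utility $(w_i-p_i)q_i-q_i^2/2$ from buying $q_i$ units at price $p_i$. The producer has a constant marginal cost and sets each $p_i$ optimally given his information. For any information $Y$, define the gain
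\[
G_i(Y)\triangleq\var\big[\E[w_i\mid Y]\big].
\]
We drop the index when it is immaterial. Suppose the producer knows $Y$ and consumer $i$ has finer information $Y'$. Up to constants, his expected profit from her is $\frac14G_i(Y)$, and her expected surplus is $\frac12G_i(Y')-\frac38G_i(Y)$ (BBG, Proposition 1).

\subsection{Data Environment}

Consumer $i$ observes $s_i=w_i+\sigma e_i$, where $\sigma>0$. The vectors $w$ and $e$ are independent, and each has a permutation-invariant distribution. We normalize $\E[w_i]=\mu$, $\E[e_i]=0$, and $\var[w_i]=\var[e_i]=1$. Let $\alpha>0$ be the correlation between two fundamentals $w_i,w_j$, and let $\beta\ge0$ be the correlation between two errors. We write
\[
\tau\triangleq1-\alpha,\qquad \kappa\triangleq\sigma^2\beta,\qquad \nu\triangleq\sigma^2(1-\beta),\qquad V\triangleq\tau+\nu .
\]

A \emph{population} is an infinite exchangeable sequence $(w_i,s_i)_{i\ge1}$ of this kind, and the market of size $N$ consists of its first $N$ members. A population is \emph{additive} if
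\[
w_i=\theta+\theta_i,\qquad \sigma e_i=\varepsilon+\varepsilon_i,
\]
where all terms are independent, the $\theta_i$ are identically distributed, and so are the $\varepsilon_i$. All terms but $\theta$ have mean zero. The variances of $\theta,\theta_i,\varepsilon,\varepsilon_i$ are then $\alpha,\tau,\kappa,\nu$. A bar denotes an average over the $N$ consumers.

\subsection{Data Market}

A \emph{data inflow policy} assigns to each consumer a report $x_i=f_i(s_i,\xi)$. The reports and the randomization $\xi$ take values in arbitrary standard Borel spaces, and $\xi$ is independent of the population. The intermediary observes only the database $X$, which is the unordered list of the reports. If consumer $i$ declines to participate, it observes the list $X_{-i}$ without her report. Complete data $S$ correspond to $x_i=(i,s_i)$, and anonymized data $A$ correspond to $x_i=s_i$.

Contracts are signed before signals are realized. As in BBG, the producer knows who has declined, each consumer observes her own report whether or not she sends it, and payments can have either sign. The intermediary passes the database to the producer and to all consumers, which is optimal ex post (BBG, Lemmas 1 and 2). A consumer's own information is thus unaffected by her participation. Her payment and the intermediary's profit under full participation are
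\begin{equation}\label{pay}
m_i=\frac38\big(G_i(X)-G_i(X_{-i})\big),\qquad
R(X)=\frac18\sum_{i=1}^N\big(3G_i(X_{-i})-G_i(X)\big).
\end{equation}

We write $m(N)$ and $R(N)$ for these quantities under anonymization. By symmetry, $\E[w_i\mid A]$ does not depend on $i$. Moreover, $\E[\bar w\mid s_1,\dots,s_N]$ and $\E[w_i\mid s_{-i}]$ are symmetric functions of the signals on which they condition. Hence, as in BBG,
\begin{equation}\label{sym}
G(A)=\var\big[\E[\bar w\mid s_1,\dots,s_N]\big],\qquad G(A_{-i})=\var\big[\E[w_i\mid s_{-i}]\big].
\end{equation}

\section{Price of Social Data}

\subsection{Markets of a Given Size}

A consumer is paid most when the full database is as informative as possible, and the database without her is as uninformative as possible. The first reveals at most $\bar w$. The second always allows a linear forecast. The corresponding gains are
\[
U_N\triangleq\alpha+\frac{\tau}{N},\qquad L_N\triangleq\frac{\alpha^2}{\alpha+\kappa+V/(N-1)} .
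\]
The substance of our first result is that both extremes can be approached at once.

\begin{proposition}[Maximal Price of Data]\label{exact}
Let $N\ge2$.
\begin{enumerate}
\item Every data structure satisfies
\[
m(N)\le\frac38\,(U_N-L_N),\qquad R(N)\ge\frac N8\,(3L_N-U_N).
\]
\item For all $\alpha\in(0,1)$, $\beta\in[0,1)$, and $\sigma>0$, additive data structures with these parameters come arbitrarily close to both bounds.
\end{enumerate}
\end{proposition}

The extremal structures are small perturbations of Gaussian data. The last digits of each signal carry a share of a secret. Any $N$ shares decode every consumer's willingness to pay, whereas $N-1$ shares are useless.

When errors are uncorrelated, the proposition gives
\begin{equation}\label{unc}
Nm(N)\le\frac38\left(\tau+\frac{N\alpha V}{(N-1)\alpha+V}\right).
\end{equation}
In our notation, the bound of BBG is $\frac98V$. The right side of (\ref{unc}) is smaller for every $N$ and converges to $\frac38(2\tau+\nu)$. It requires neither additivity nor independence.

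When errors are correlated, $U_N-L_N$ converges to $\alpha\kappa/(\alpha+\kappa)>0$. Likewise, $3L_N-U_N$ increases strictly to $\alpha(2\alpha-\kappa)/(\alpha+\kappa)$. This yields the following corollary.

\begin{corollary}[Distribution-Free Guarantees]
Fix $\alpha\in(0,1)$, $\beta\in[0,1)$, and $\sigma>0$.
\begin{enumerate}
\item Total compensation is bounded above, uniformly over market sizes and data structures, if and only if $\beta=0$.
\item There is a market size beyond which anonymized intermediation is profitable for all data structures if and only if $\sigma^2\beta<2\alpha$.
\end{enumerate}
\end{corollary}

\subsection{Large Markets}

The worst case in Proposition \ref{exact} changes with $N$. We now hold the population fixed. Let
\[
G_\infty\triangleq\var\big[\E[w_1\mid s_2,s_3,\dots]\big]
\]
measure what can be learned about one consumer from all the others. The linear forecast gives $G_\infty\ge\alpha^2/(\alpha+\kappa)>0$.

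\begin{proposition}[Large Markets]\label{large}
In every population:
\begin{enumerate}
\item Individual payments satisfy $\sum_{N\ge1}m(N)^2\le1$.
\item The producer's per capita value of anonymized data, $G(A)/4$, and the intermediary's per capita profit, $R(N)/N$, both converge to $G_\infty/4$.
\item The same limiting profit is attained by offers under which all consumers accept in every equilibrium.
\end{enumerate}
\end{proposition}

A consumer's signal affects her price in two ways. It improves the forecast of the common component of demand, and these improvements have a finite sum over all consumers. In addition, her idiosyncratic taste moves that forecast, so that she tends to face a higher price when she wants to buy more. This second cost is of the order of the \emph{square root} of the first, which explains the exponent in part 1.

\subsection{Correlated Errors}

Proposition \ref{large} does not bound total compensation. The next result shows that its rate cannot be improved, even for additive data with an arbitrarily small correlation in the errors.

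\begin{proposition}[Unbounded Compensation]\label{sharp}
Fix $\alpha,\beta\in(0,1)$ and $\sigma>0$, and let $(a_N)$ be a positive sequence.
\begin{enumerate}
\item Suppose $(a_N)$ is nonincreasing. There is an additive population with these parameters such that $m(N)\ge a_N$ for all large $N$ if and only if $\sum_Na_N^2<\infty$. In that case, $\theta_i$ and $\varepsilon_i$ can be taken Gaussian, and $\theta$ and $\varepsilon$ bounded.
\item Suppose only that $a_N\to0$. There is an additive population with these parameters such that $m(N)\ge a_N$ for infinitely many $N$.
\end{enumerate}
\end{proposition}

With a common error, a large database identifies $\theta+\varepsilon$ but not $\theta$. Small changes in this sum can then be strong evidence about demand. In part 1, they are so at every scale, and the producer's price becomes ever more sensitive to the average signal as the market grows. The conjecture of BBG holds when this sensitivity is bounded.

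\begin{proposition}[Bounded Compensation]\label{lip}
Consider an additive population in which $z\mapsto\E[\theta\mid\theta+\varepsilon=z]$ has a $K$-Lipschitz version. For all $N\ge2$,
\[
Nm(N)\le\frac38\left(\tau+\frac{N}{N-1}K^2V\right).
\]
If $\theta$ and $\varepsilon$ have log-concave densities, this holds with $K=1$, whatever the distributions of $\theta_i$ and $\varepsilon_i$.
\end{proposition}

\section{Optimal Data Intermediation}\label{opt}

We now let the intermediary choose the inflow policy. We first consider a class that includes complete, anonymized, and group-level data, with or without added noise.

\begin{definition}[Segmented Policy]
A policy is segmented if consumers are partitioned into groups, and each member $i$ of group $j$ reports $x_i=(j,f_j(s_i,\xi_0,\xi_i))$. Here $\xi_0$ is arbitrary, and $\xi_1,\dots,\xi_N$ are i.i.d.\ and independent of $\xi_0$.
\end{definition}

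With singleton groups, this covers every policy that records identities. The partition and the functions $f_j$ may vary with $N$.

\begin{proposition}[Optimal Data Inflow]\label{policy}
In every population:
\begin{enumerate}
\item Every segmented policy satisfies
\[
\frac{R(X)}{N}\le\frac{G_\infty}{4}+\frac{1}{8\sqrt N}.
\]
Hence anonymization is asymptotically optimal among segmented policies.
\item Every policy satisfies $R(X)/N\le\frac38G_\infty$. There is a sequence of policies along which per capita profit converges to $\frac38G_\infty$ and per capita social surplus converges to its first-best level.
\end{enumerate}
\end{proposition}

The policy in part 2 files the true signals of one block of consumers next to many simulated blocks. The file labels are shifted by a random key. Each consumer learns the key from the label on her own report, so she can use the data. The producer cannot tell which file is real. If a consumer declines, however, one file is short of an entry, and this tells the producer the key.

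Participation is therefore what protects a consumer from price discrimination, and she pays for this protection. In BBG, the first best requires an intermediary that can commit to withhold data from the producer. Here the intermediary hands over everything it holds, and the design of the inflow takes the place of commitment. The policy does rely on two features of the model: the producer can identify a consumer who declines, and the intermediary can charge for participation.

\section{Conclusion}

The capture of the value of social data by a large intermediary is a consequence of exchangeability alone. The stronger conclusion that total compensation stays bounded depends on the distribution of the errors. We have found the exact worst case at each market size and the exact rate across market sizes. The extremal distributions are delicate, and they are not meant to describe actual markets. They show that correlations alone do not determine whether data are cheap.

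Our analysis is confined to ex ante identical consumers and to the quadratic product market. We have also determined the optimal inflow policy only in the large-market limit. Its form at a given market size remains open.

\section{Appendix}

We write $\|\cdot\|$ for the $L^2$ norm. The \emph{prediction error} of $Y$ given $I$ is $\|Y-\E[Y\mid I]\|^2=\var[Y]-\var[\E[Y\mid I]]$. Its square root is 1-Lipschitz in $Y$.

Additive constants affect none of our quantities, so we do not center the variables we construct. To match second moments exactly, we add independent \emph{fillers}. A filler is a symmetric variable with values in $\{0,\pm nh\}$, where $h>0$ is given. It can have any prescribed variance once the integer $n$ is large enough.

\begin{lemma}[Additive Secret Sharing]\label{share}
Let $N\ge2$, $\delta>0$, and let $\mathcal C$ be a finite set. There are an integer $B$ and distributions $F_c,F'_c$ $(c\in\mathcal C)$ on the nonnegative integers with the following properties. For any $c_0,\dots,c_N\in\mathcal C$, draw $T\sim F_{c_0}$ and $T_j\sim F'_{c_j}$ independently. Then:
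\begin{enumerate}
\item[(a)] $T+T_j<B$ for all $j$;
\item[(b)] a fixed function of $(T+T_j)_{j\le N}$ equals $(c_0,\dots,c_N)$ with probability at least $1-\delta$;
\item[(c)] the law of $(T+T_j)_{j<N}$ is within total variation distance $\delta$ of a law that does not depend on $(c_0,\dots,c_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{share}]
Take a large prime $q$ and embed $\mathcal C$ in the field $\mathbb F_q$. Let $P$ be a uniformly random polynomial over $\mathbb F_q$ of degree less than $N^2$ with $P(0)=c_0$. For each $j$, draw a uniformly random tuple $a_j=(a_{j0},\dots,a_{jN})$ of distinct nonzero field elements. Define a vector $z_j$, indexed by the nonzero field elements, by
\[
z_j(a_{j0})=c_j,\qquad z_j(a_{jr})=0\quad(1\le r\le N),
\]
with all other entries independent and uniform. Set $v=(0,(P(a))_{a\ne0})$ and $v_j=(a_j,z_j)$. Both lie in $\mathbb F_q^d$, where $d=N+q$.

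Choose $q$ so large that the $N(N+1)$ points $a_{jr}$ are distinct with probability at least $1-\delta/2$. Condition on the $a_j$, and suppose that the points are distinct. The $N$ sums $v+v_j$ display $P$ at the $N^2$ points $a_{jr}$ with $r\ge1$. They therefore determine $P$, hence $c_0$, and hence every $c_j$. In the first $N-1$ sums, the entries not masked by uniform noise involve $P$ at $(N-1)(N+1)=N^2-1$ distinct nonzero points. These values are independent and uniform, whatever $P(0)$ is. The second components of these sums are thus independent uniform vectors, whatever $c_0,\dots,c_N$ are.

It remains to pass to integers. Represent each coordinate in $\{0,\dots,q-1\}$. To each coordinate of each $v_j$, add $q$ times an independent uniform draw from $\{0,\dots,n-1\}$. Let $T$ and $T_j$ be the integers that have the resulting vectors as their digits in base $q(n+1)$. Digits add without overflow, so (a) holds with $B=(q(n+1))^d$. Reducing the digits of $T+T_j$ modulo $q$ recovers $v+v_j$, which gives (b).

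Each digit of $T+T_j$ is the corresponding coordinate of $v+v_j$, plus $q$ times the sum of a uniform draw and a carry in $\{0,1\}$. Deleting a carry changes the law by at most $1/n$ in total variation. Taking $n\ge2Nd/\delta$ gives (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
\emph{Part 1.} By (\ref{sym}), $G(A)\le\var[\bar w]=U_N$. The average of the signals $s_{-i}$ has covariance $\alpha$ with $w_i$, and variance $\alpha+\kappa+V/(N-1)$. Linear regression on it gives $G(A_{-i})\ge L_N$. Both bounds follow from (\ref{pay}).

\emph{Part 2.} Fix $r\in(0,1)$. Let $\theta^*,\theta_j^*,\varepsilon^*,\varepsilon_j^*$ be independent centered Gaussians with variances $r\alpha,r\tau,r\kappa,r\nu$. For small $h>0$, write $[x]=h\lfloor x/h\rfloor$ and set
\[
c_0=[\theta^*]\,\mathbf 1\{|\theta^*|\le1/h\},\qquad c_j=[\theta_j^*]\,\mathbf 1\{|\theta_j^*|\le1/h\}.
\]
Apply Lemma \ref{share} to the finite range of these variables, with $\delta=h^3$. Draw $T$ given $c_0$, and $T_j$ given $c_j$, independently of everything else. Define
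\begin{align*}
\theta&=c_0+hT/B+D,&\varepsilon&=[\varepsilon^*]+D',\\
\theta_j&=c_j+hT_j/B+D_j,&\varepsilon_j&=[\varepsilon_j^*]+D_j',
\end{align*}
where the fillers $D,D',D_j,D_j'$ make the variances exactly $\alpha,\kappa,\tau,\nu$. This is possible for small $h$, because the remaining parts converge in $L^2$ to the Gaussians as $h\to0$. (If $\kappa=0$, then $\varepsilon=0$.) The structure is additive.

Modulo $h$, the signal $s_j$ equals $h(T+T_j)/B$. By (b), the $N$ signals determine $c_0+\bar c$ up to an error of size $O(1/h)$ that occurs with probability at most $h^3$. The prediction error of $\bar w$ is therefore at most
\[
\var[D+\bar D]+o(1)=(1-r)U_N+o(1).
\]
Thus $\liminf_{h\to0}G(A)\ge rU_N$.

Next, $G(A_{-N})=\var[\E[\theta\mid s_{-N}]]$. The signals $s_{-N}$ are functions of the fillers, of $\Xi=(T+T_j)_{j<N}$, and of the vector $\tilde y$ with coordinates
\[
\tilde y_j=c_0+c_j+[\varepsilon^*]+\varepsilon_j^*,\qquad j<N .
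\]
Indeed, $[\tilde y_j]=c_0+c_j+[\varepsilon^*]+[\varepsilon_j^*]$. Because $\|\theta-\theta^*-D\|\to0$,
\begin{equation}\label{off}
G(A_{-N})\le(1-r)\alpha+\var\big[\E[\theta^*\mid\tilde y,\Xi]\big]+o(1).
\end{equation}

Let $y_j=\theta^*+\theta_j^*+\varepsilon^*+\varepsilon_j^*$ for $j<N$, and condition on $(\theta^*,\varepsilon^*,\theta_1^*,\dots,\theta_N^*)$. Then $\tilde y$ and $\Xi$ are independent. The vector $\tilde y$ is Gaussian with the same nondegenerate covariance as $y$, and its mean converges to that of $y$. By (c), $\Xi$ is within $\delta$ of a fixed law. Dominated convergence shows that the total variation distance $\Delta$ between $(\theta^*,\tilde y,\Xi)$ and $(\theta^*,y,\Xi')$ tends to zero, where $\Xi'$ has that fixed law and is independent of $(\theta^*,y)$.

If we truncate $\theta^*$ at $\pm M$, its prediction errors under the two laws differ by at most $4M^2\Delta$. The truncation changes each prediction error by an amount that vanishes as $M\to\infty$, uniformly in $h$. Hence the variance term in (\ref{off}) converges to its Gaussian value $\var[\E[\theta^*\mid y]]=rL_N$. Letting $h\to0$ and then $r\to1$ yields $G(A)\to U_N$ and $G(A_{-N})\to L_N$.
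\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
By de Finetti's theorem, the pairs $(w_i,s_i)$ are i.i.d.\ conditional on some random element $\Theta$. In an additive population, we take $\Theta=(\theta,\varepsilon)$. Let $g=\E[w_1\mid\Theta]$ and $u_i=w_i-g$. Then $\var[g]=\alpha$, and the $u_i$ are uncorrelated with mean zero and variance $\tau$. Define
\[
M_N=\E[g\mid s_1,\dots,s_N],\qquad d_N=\|M_N-M_{N-1}\|^2,
\]
with $M_0=\mu$. We have $\E[w_N\mid s_1,\dots,s_{N-1}]=M_{N-1}$. As $(M_N)$ is a martingale,
\[
\var[M_N]=d_1+\dots+d_N\uparrow G_\infty\le\alpha .
\]
Substituting $\bar w=g+\bar u$ in (\ref{sym}) gives
\begin{equation}\label{dec}
\frac83\,m(N)=d_N+2\cov[M_N,\bar u]+\var\big[\E[\bar u\mid s_1,\dots,s_N]\big].
\end{equation}
The last term lies in $[0,\tau/N]$. Because $M_N$ is symmetric in the signals and $u_N$ is uncorrelated with $M_{N-1}$,
\[
|\cov[M_N,\bar u]|=|\cov[M_N,u_N]|=|\cov[M_N-M_{N-1},u_N]|\le\sqrt{\tau d_N}.
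\]
Minkowski's inequality now yields
\[
\Big(\sum_Nm(N)^2\Big)^{1/2}\le\frac38\Big(\alpha+2\sqrt{\alpha\tau}+\frac{\pi}{\sqrt6}\,\tau\Big)\le\frac38\Big(1+\frac{\pi}{\sqrt6}\Big)<1 .
\]
This proves part 1. Part 2 follows from $m(N)\to0$ and
\[
G(A)=\var[M_{N-1}]+\tfrac83m(N),\qquad R(N)/N=\tfrac14G(A)-m(N).
\]

For part 3, offer consumer $k$ the payment $1/N+\max_{k\le j\le N}m(j)$. If $j-1$ others accept, her loss from accepting is $m(j)$. She therefore strictly prefers to accept whenever consumers $1,\dots,k-1$ do, regardless of the others. By induction, everyone accepts. The total cost is at most $1+\sum_{k\le N}\sup_{j\ge k}|m(j)|=o(N)$.
\end{proof}

The next lemma builds a bounded variable that remains sensitive to an observation at every level of precision. It uses a standard stopping device to keep a random series bounded. Let $b=(b_1,b_2,\dots)$ be independent fair signs. For $\Lambda\ge4$ and $t>0$, set
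\[
C=\sum_{l\ge1}\Lambda^{-l}b_l,\qquad y=C+W,
\]
where $W\sim\mathcal N(0,t)$ is independent of $b$. For a function $f$ of $b$, write $\Gamma_t(f)=\E[\cov[f,C\mid y]]$.

\begin{lemma}[Sensitivity at All Scales]\label{scale}
There are absolute constants $\Lambda\ge4$ and $c>0$ with the following property. Let $r=1+\Lambda^{-2}$, and let $(x_l)$ be a positive sequence with $\sum_lx_l^2\le1/8$ and $1/r\le x_{l+1}/x_l\le r$. Then there is a function $\varphi$ of $b$, with $|\varphi|\le1$, such that for all $k\ge1$,
\[
\Gamma_t(\varphi)\ge c\,x_k\Lambda^{-k}\qquad\text{whenever}\qquad\Lambda^{-k}\le\sqrt t<\Lambda^{1-k}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{scale}]
Define $\varphi_0=0$ and
\[
H_l=\mathbf 1\{|\varphi_{l-1}|\le1/2\},\qquad\varphi_l=\varphi_{l-1}+x_lH_lb_l .
\]
This martingale is bounded by $1$. Let $\varphi$ be its limit. The sequence $H_l$ is nonincreasing, and $H_l$ depends only on $b_1,\dots,b_{l-1}$. Chebyshev's inequality gives $\Pr(H_l=1)\ge1/2$. Fix $k$ and $t$ as in the statement, and write
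\[
\Gamma_t(\varphi)=\Gamma_t(\varphi_k)+\sum_{l>k}x_l\,\Gamma_t(H_lb_l).
\]

\emph{Step 1: the terms with $l>k$.} Let $\psi(y)=\E[W\mid y]$, so that $\|\psi(y)\|\le\sqrt t$. Because $C-\E[C\mid y]=\psi(y)-W$, we have $\Gamma_t(H_lb_l)=\E[H_lb_l\psi(y)]$. Reversing the sign of $b_l$ preserves the law of $b$ and the value of $H_l$, and it shifts $y$ by $-2b_l\Lambda^{-l}$. Hence
\[
\Gamma_t(H_lb_l)=\tfrac12\E\big[H_lb_l\psi(y)(1-\rho)\big],
\]
where $\rho$ is the ratio of the $\mathcal N(0,t)$ density at $W+2b_l\Lambda^{-l}$ to the density at $W$. As $4\Lambda^{-2l}/t\le1$,
\[
\|1-\rho\|^2=e^{4\Lambda^{-2l}/t}-1\le8\Lambda^{-2l}/t .
\]
Therefore $|\Gamma_t(H_lb_l)|\le2\Lambda^{-l}$. Using $x_l\le2^{l-k}x_k$, these terms sum to at most $8\Lambda^{-1}x_k\Lambda^{-k}$ in absolute value.

\emph{Step 2: the term $\Gamma_t(\varphi_k)$.} Let $b'$ be a conditionally independent copy of $b$ given $y$, and use primes for functions of $b'$. Then
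\[
\Gamma_t(\varphi_k)=\tfrac12\E\big[(\varphi_k-\varphi_k')(C-C')\big].
\]
Let $J$ be the first index at which $b$ and $b'$ differ. On $\{J=j\}$, we have $\Lambda^{-j}\le b_j(C-C')\le3\Lambda^{-j}$. The event $\{J>k\}$ contributes nothing. We bound the other contributions in turn.

On $\{J=k\}$, we have $\varphi_k-\varphi_k'=2x_kH_kb_k$. The contribution is at least $x_k\Lambda^{-k}\Pr(J=k,H_k=1)$.

On $\{J=k-1\}$, we have
\[
b_{k-1}(\varphi_k-\varphi_k')\ge2H_{k-1}(x_{k-1}-x_k)\ge-2\Lambda^{-2}x_k .
\]
The contribution is at least $-3\Lambda^{-1}x_k\Lambda^{-k}$.

On $\{J=k-1-n\}$ with $n\ge1$, we have $|\varphi_k-\varphi_k'|\le2^{n+3}x_k$. Also, one of $|y-C|$ and $|y-C'|$ is at least $\Lambda^{-J}/2>\Lambda^n\sqrt t/2$. Both $y-C$ and $y-C'$ are $\mathcal N(0,t)$, so the event has probability at most $4e^{-\Lambda^{2n}/8}$. These events together contribute at least
\[
-48\,x_k\Lambda^{-k}\sum_{n\ge1}2^n\Lambda^{n+1}e^{-\Lambda^{2n}/8},
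\]
and the sum tends to zero as $\Lambda\to\infty$.

\emph{Step 3: the probability of $\{J=k,H_k=1\}$.} For $u\in\{\pm1\}^{k-1}$, let $I_u$ be the open interval of radius $\sqrt t$ around $\sum_{l<k}\Lambda^{-l}u_l$. The centers are at least $2\Lambda^{1-k}$ apart, so the intervals are disjoint. At least $2^{k-2}$ prefixes $u$ have $H_k=1$. The union $I$ of their intervals thus has length $|I|\ge2^{k-1}\sqrt t$.

Let $p$ be the density of $y$. Let $p_{u\pm}$ be the part of this density that comes from the event $\{(b_1,\dots,b_k)=(u,\pm1)\}$. On that event, $C$ is within $3\sqrt t$ of every point of $I_u$. Hence $p_{u\pm}\ge2^{-k}\gamma/\sqrt t$ on $I_u$, where $\gamma$ is the standard normal density at $3$. By the Cauchy--Schwarz inequality, $\int_I1/p\ge|I|^2$. It follows that
\[
\Pr(J=k,H_k=1)=\sum_{u:H_k=1}\int\frac{2p_{u+}p_{u-}}{p}\ge\frac{2\gamma^2}{4^kt}\,|I|^2\ge\frac{\gamma^2}{2}.
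\]
For $\Lambda$ large enough, the three steps give the claim with $c=\gamma^2/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}, part 1]
Necessity follows from Proposition \ref{large}. For sufficiency, take $\theta_i$ and $\varepsilon_i$ Gaussian. Write $Z=\theta+\varepsilon$ and $\bar\eta=\bar\theta+\bar\varepsilon$, where $\bar\theta$ and $\bar\varepsilon$ average the idiosyncratic terms. The statistic $\bar s=Z+\bar\eta$ is sufficient for $(\theta,\varepsilon)$, so $M_N=\E[\theta\mid\bar s]$. The residual $\bar\theta-(\tau/V)\bar\eta$ is independent of $\bar s$. Also,
\[
\cov[M_N,\bar\eta]=\E\big[\theta(\E[\bar\eta\mid\bar s]-\bar\eta)\big]=\E\big[\theta(Z-\E[Z\mid\bar s])\big].
\]
Dropping the two nonnegative terms in (\ref{dec}), we obtain
\begin{equation}\label{pass}
m(N)\ge\frac{3\tau}{4V}\,\E\big[\cov[\theta,Z\mid\bar s]\big].
\end{equation}

Fix $h>0$ with $4h^2<\min\{\alpha,\kappa\}$, and take $\Lambda$ and $r$ from Lemma \ref{scale}. Set
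\[
n_k=V\Lambda^{2k}/h^2,\qquad z_k=\Lambda^k\max_{N>n_{k-1}}a_N .
\]
For large $k$, the interval $(n_{k-2},n_{k-1}]$ contains at least a constant times $\Lambda^{2k}$ integers. Because $(a_N)$ is nonincreasing, $z_k^2$ is at most a constant times the sum of $a_N^2$ over this interval. Thus $\sum_kz_k^2<\infty$.

Choose a positive square-summable sequence $(z_k')$ with $z_k'/z_k\to\infty$. Let $x_k$ be a small constant times $\sum_jr^{-|j-k|}z_j'$. By Young's convolution inequality, $(x_k)$ satisfies the hypotheses of Lemma \ref{scale}. Moreover, $x_k/z_k\to\infty$. Let $\varphi$ be the function given by the lemma.

Let $\zeta\in\{\pm1\}$ satisfy $\E[\zeta\mid b]=\varphi$, and let $\zeta'$ be an independent fair sign. Define
\[
\theta=h(\zeta+C)+D,\qquad\varepsilon=h\zeta'+D',
\]
with fillers in $10h\mathbb Z$ that make the variances $\alpha$ and $\kappa$. Then $Z=Q+hC$, where $Q=h(\zeta+\zeta')+D+D'\in2h\mathbb Z$ and $|C|\le1/2$.

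Unless $|\bar\eta|\ge h/2$, the variable $Q$ is the point of $2h\mathbb Z$ nearest to $\bar s$. The exception has probability $O(e^{-c'N})$ for some $c'>0$. Because $\theta$ and $Z$ are bounded, the law of total covariance gives
\[
\E\big[\cov[\theta,Z\mid\bar s]\big]=\E\big[\cov[\theta,Z\mid\bar s,Q]\big]+O(e^{-c'N}).
\]

Observing $(\bar s,Q)$ is equivalent to observing $\zeta+\zeta'$, $D+D'$, and $y=C+W$, where $W=\bar\eta/h$ has variance $t=V/(Nh^2)$. The fillers are independent of the other variables, so
\[
\cov[\theta,Z\mid\bar s,Q]=h^2\cov[\zeta+C,C\mid y,\zeta+\zeta']\ge h^2\cov[\zeta,C\mid y,\zeta+\zeta'].
\]
If $\zeta+\zeta'\ne0$, then $\zeta$ is known and the last covariance is zero. The event $\{\zeta+\zeta'=0\}$ has probability $1/2$ and is independent of $(b,\zeta,W)$. The right side therefore has expectation $\frac12h^2\Gamma_t(\varphi)$.

If $n_{k-1}<N\le n_k$, then $\Lambda^{-k}\le\sqrt t<\Lambda^{1-k}$. By (\ref{pass}) and Lemma \ref{scale},
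\[
m(N)\ge\frac{3\tau h^2c}{8V}\,x_k\Lambda^{-k}-O(e^{-c'N}).
\]
The error is negligible, because $x_k\Lambda^{-k}\ge x_1\Lambda^{-2k}$ is at least a constant times $1/N$. As $x_k/z_k\to\infty$, we conclude that $m(N)\ge z_k\Lambda^{-k}\ge a_N$ for all large $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}, part 2]
Fix $h>0$ with $h^2<\min\{\alpha,\kappa,\nu\}$. Choose integers $2\le N_1<N_2<\cdots$ such that
\begin{equation}\label{choose}
\frac38\Big(\frac{2^{-k}h^2}{10}-\frac{2}{\sqrt{N_k}}\Big)\ge a_{N_k}.
\end{equation}
Let $c_0$ and $c_0'$ be independent fair bits. Let $\ell$ be an independent level with $\Pr(\ell=k)=2^{-k}$ for $k\ge1$. For each $k$, apply Lemma \ref{share} with $N=N_k$, $\mathcal C=\{0,1\}$, and $\delta=1/100$, and call the resulting bound $B_k$. Draw $T^k\sim F_{c_0}$ and $T_j^k\sim F_0'$ for all $j\ge1$, independently given $c_0$. With $\omega_k=\prod_{l\le k}(2B_l)^{-1}$, define
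\begin{align*}
\theta&=hc_0+h\omega_\ell(B_\ell+T^\ell)+D,&\varepsilon&=hc_0'+D',\\
\theta_j&=D_j,&\varepsilon_j&=h\sum_k\omega_kT_j^k+D_j'.
\end{align*}
The four kinds of fillers match the variances. We choose their multipliers $n$ to be at least $10$ and to differ from each other by factors of at least $10$.

The signal $s_j$ then determines its four fillers, the sum $c_0+c_0'$, and the digits of the fractional part of $s_j/h$ in the mixed radix $(2B_1,2B_2,\dots)$. Digit $\ell$ equals $B_\ell+T^\ell+T_j^\ell$. Every other digit $l$ equals $T_j^l<B_l$. In particular, a single signal reveals $\ell$.

Take $N=N_k$ and condition on $\ell=k$. By (b), the prediction error of $c_0$ from $N$ signals is at most $\delta$. By (c), its prediction error from $N-1$ signals is at least $1/8-\delta$, because its prediction error given $c_0+c_0'$ is $1/8$. Moreover, $D$ is known and $|\theta-hc_0-D|\le2^{1-k}h$. For large $k$, the $N$th signal therefore reduces the prediction error of $\theta$ by at least $h^2/10$.

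Conditional on any other level, the reduction is nonnegative. Hence $d_N\ge2^{-k}h^2/10$. Finally, $|\cov[M_N,\bar u]|\le1/\sqrt N$ by the Cauchy--Schwarz inequality. Equations (\ref{dec}) and (\ref{choose}) give $m(N_k)\ge a_{N_k}$ for all large $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lip}]
Let $Z=\theta+\varepsilon$ and $f(Z)=\E[\theta\mid Z]$. The signals depend on the common terms only through $Z$, so we may replace $\theta$ by $f(Z)$ in (\ref{sym}). This gives $G(A)\le\var[f(Z)]+\tau/N$. Predicting $f(Z)$ by the value of $f$ at the average of the signals $s_{-i}$ gives
\[
G(A_{-i})\ge\var[f(Z)]-K^2V/(N-1).
\]
The bound follows from (\ref{pay}).

Efron (1965) shows that if two independent variables have log-concave densities, then the conditional expectation of any coordinatewise nondecreasing function of them, given their sum, is nondecreasing in the sum. Thus $f(z)$ and $z-f(z)$ are both nondecreasing on the support of $Z$. Hence $f$ is 1-Lipschitz there, and it extends to a 1-Lipschitz function on $\mathbb R$.
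\end{proof}

\begin{proof}[Proof of Proposition \ref{policy}]
We use the notation from the proof of Proposition \ref{large}. Under any policy, $X_{-i}$ is a function of $(s_{-i},\xi)$, and $u_i$ has mean zero given $(\Theta,s_{-i},\xi)$. Therefore
\begin{equation}\label{cap}
G_i(X_{-i})=\var\big[\E[g\mid X_{-i}]\big]\le G_\infty .
\end{equation}

\emph{Part 1.} Under a segmented policy, permuting the reports within groups preserves the law of $(g,x_1,\dots,x_N)$. The database records the reports up to exactly these permutations. Hence $\E[g\mid x_1,\dots,x_N]=\E[g\mid X]$. Denote the variance of this variable by $\gamma^2$, with $\gamma\ge0$. Then
\[
G_i(X_{-i})\le\gamma^2\le\var[M_N]\le G_\infty\le\alpha .
\]
By the convexity of the variance and $\|\bar w-g\|=\sqrt{\tau/N}$,
\[
\frac1N\sum_iG_i(X)\ge\var\big[\E[\bar w\mid X]\big]\ge\max\big\{\gamma-\sqrt{\tau/N},0\big\}^2\ge\gamma^2-2\gamma\sqrt{\tau/N}.
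\]
Substituting in (\ref{pay}) gives $R(X)/N\le\frac14G_\infty+\frac14\sqrt{\alpha\tau/N}$, and $\alpha\tau\le1/4$. Asymptotic optimality follows from Proposition \ref{large}.

\emph{Part 2.} The upper bound follows from (\ref{pay}), (\ref{cap}), and $G_i(X)\ge0$. To approach it, let $n=\lfloor\sqrt N\rfloor\ge2$. Divide the first $n^2$ consumers into $n$ blocks of size $n$, indexed by $j\in\mathbb Z/n\mathbb Z$. The other consumers, of whom there are at most $2n$, send a blank report.

The randomization $\xi$ consists of a uniform key $K\in\mathbb Z/n\mathbb Z$ and, for each block $j\ne0$, an independent simulated copy of $(s_1,\dots,s_n)$. A consumer in block $j$ reports the label $j+K$ and a number. The number is her true signal if $j=0$, and her coordinate of the simulated vector otherwise.

Let $Y_l$ be the unordered list of numbers with label $l$. Given $K$, these $n$ lists are i.i.d., with a law that does not depend on $K$. Hence $K$ is independent of $X$. Let $\phi_i$ be the regression of $w_i$ on the list of true signals of block $0$. Then $\E[w_i\mid X,K]=\phi_i(Y_K)$, and so
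\[
\E[w_i\mid X]=\frac1n\sum_l\phi_i(Y_l),\qquad G_i(X)\le\frac1n .
\]

If a consumer $i$ in block $j$ declines, then $j+K$ is the only label with $n-1$ entries. The producer infers $K$ and observes at least $n-1$ true signals of other consumers. Thus $G_i(X_{-i})\ge\var[M_{n-1}]$, and
\[
\frac{R(X)}{N}\ge\frac38\,\frac{n^2}{N}\var[M_{n-1}]-\frac1{8n}\longrightarrow\frac38G_\infty .
\]

Finally, up to a constant, the social surplus from consumer $i$ is $\frac12G_i(Y')-\frac18G_i(Y)$, where $Y'$ is her information and $Y$ is the producer's. Its first-best level is therefore $\frac12\var[\E[w_1\mid s_1,\dots,s_N]]$. Under our policy, each of the first $n^2$ consumers infers $K$ from her own label. Her gain is at least $\var[\E[w_1\mid s_1,\dots,s_n]]$, and the producer's is at most $1/n$. Because $n\to\infty$ and $n^2/N\to1$, per capita surplus has the same limit as the first best.
\end{proof}

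\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}
\item Acemoglu, D., A. Makhdoumi, A. Malekian, and A. Ozdaglar (2022): ``Too Much Data: Prices and Inefficiencies in Data Markets,'' \emph{American Economic Journal: Microeconomics}, 14(4), 218--256.
\item Bergemann, D., A. Bonatti, and T. Gan (2022): ``The Economics of Social Data,'' \emph{RAND Journal of Economics}, 53(2), 263--296; arXiv:2004.03107.
\item Choi, J. P., D.-S. Jeon, and B.-C. Kim (2019): ``Privacy and Personal Data Collection with Information Externalities,'' \emph{Journal of Public Economics}, 173, 113--124.
\item Efron, B. (1965): ``Increasing Properties of P\'olya Frequency Functions,'' \emph{Annals of Mathematical Statistics}, 36, 272--279.
\item He, K., F. Sandomirskiy, and O. Tamuz (2021): ``Private Private Information,'' arXiv:2112.14356.
\item Ichihashi, S. (2021): ``The Economics of Data Externalities,'' \emph{Journal of Economic Theory}, 196, 105316.
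\item Rivest, R. L. (1998): ``Chaffing and Winnowing: Confidentiality without Encryption,'' \emph{CryptoBytes}, 4(1), 12--17.
\item Segal, I., and M. D. Whinston (2000): ``Naked Exclusion: Comment,'' \emph{American Economic Review}, 90, 296--309.
\item Shamir, A. (1979): ``How to Share a Secret,'' \emph{Communications of the ACM}, 22, 612--613.
\item Sun, R. (2026): ``The Privacy Externality of Disclosing Correlated Data,'' arXiv:2606.15947.
\item Wu, Y., and S. Verd\'u (2011): ``MMSE Dimension,'' \emph{IEEE Transactions on Information Theory}, 57, 4857--4879.
\item Wu, Y., and S. Verd\'u (2012): ``Functional Properties of Minimum Mean-Square Error and Mutual Information,'' \emph{IEEE Transactions on Information Theory}, 58, 1289--1301.
\end{list}

\end{document}
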